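\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Singular Curves on K3 Surfaces:\\ A Short Proof of Generic Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}
This note is about the moduli of singular curves on K3 surfaces. Let $\T^n_{g,k}$ be the stack of unramified maps $f\colon C\to X$, birational onto their image, where $(X,L)$ is a primitively polarised K3 surface of genus $g$, $f_*C\in|kL|$, and $C$ is smooth of genus $p=k^2(g-1)+1-n$. The main theorem of Kemeny's thesis \cite{thesis} says that the moduli map
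$$\eta\colon \T^n_{g,k}\to\M_p$$
is generically finite on some component once $p$ reaches a bound between $12$ and $18$. Here $g\geq 11$ if $k=1$ and $g\geq 8$ if $k\geq2$.

We give a short proof, which uses one family of rank three lattices and stable maps with at most four components. It also improves the bounds: $p\geq13$ suffices for $k=1$, and $p\geq14$ for $k\geq2$.

\section{Introduction}
A smooth curve of genus $p$ on a K3 surface moves in a linear system of dimension $p$, and the polarised surface has $19$ moduli. Since $19+p\leq 3p-3$ for $p\geq 11$, one expects that from this genus on the curve determines the surface up to finitely many choices. The same count applies to singular curves of geometric genus $p$, however large their arithmetic genus.

By semicontinuity, the expectation can be confirmed on a single stable map, provided that it can be smoothed and that it has no deformations with constant domain. The problem is to find such a map, of small genus, for every degree and every multiple of the polarisation. We do this by adding at most two components to one fixed kind of curve of genus eleven. Multiplicities are supplied by \'etale covers of elliptic curves, which do not raise the genus.

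\subsection{The moduli of singular curves on K3 surfaces}
We work over $\C$ and follow the notation of \cite{thesis}. Set $p(g,k)=k^2(g-1)+1$ and fix $n\geq0$. A point of $\T^n_{g,k}$ consists of a K3 surface $X$, a primitive ample class $L$ with $(L)^2=2g-2$, and an unramified morphism $f\colon C\to X$, birational onto its image, such that $f_*C\in|kL|$ and $C$ is smooth and connected of genus $p=p(g,k)-n$. The moduli map $\eta$ sends this point to $[C]$. The open substack on which $f(C)$ is nodal is the universal Severi variety $\mathcal{V}^n_{g,k}$.

For $n=0$ and $k=1$, Mori and Mukai proved that $\eta$ is generically finite if $g=11$ or $g\geq13$, \cite{MM}. For $n=0$ and $k\geq2$ it is generically finite if $g\geq7$, \cite{CLM}. The question for $n>0$ was raised by Flamini, Knutsen, Pacienza and Sernesi, \cite{FKPS}.

We call a smooth curve \emph{non-trigonal} if it has no $g^1_3$; this also excludes hyperelliptic curves. We call a component $I\subseteq\T^n_{g,k}$ \emph{good} if $\eta|_I$ is generically finite onto its image and the general map in $I$ has non-trigonal domain. For primitive classes we prove:

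\begin{thm}\label{prim}
Let $g\geq11$. Then $\T^n_{g,1}$ has a good component whenever $g-n\geq13$. If $g\equiv5 \pmod 6$, then $g-n\geq11$ suffices.
\end{thm}

For multiples of the polarisation we prove:

\begin{thm}\label{nonprim}
Let $k\geq2$ and $g\geq8$. Then $\T^n_{g,k}$ has a good component whenever $p(g,k)-n\geq14$.
\end{thm}

Every component has dimension $19+p$, and the general map in a good component has nodal image; see Section \ref{sec:maps}. As $\dim\M_{11}=30$, we obtain:

\begin{cor}
In the ranges of Theorems \ref{prim} and \ref{nonprim}, $\eta$ is generically finite on a component of $\mathcal{V}^n_{g,k}$. In particular, for each $g\geq11$ with $g\equiv5\pmod 6$, a general curve of genus $11$ is the normalisation of a nodal curve in the primitive class of a polarised K3 surface of genus $g$.
\end{cor}

These statements contain Kemeny's, \cite[Thms.\ 4.1.4, 4.1.11, Cor.\ 1.1.5]{thesis}, published in \cite{Kem}. For $k=1$ his lower bound on $p$ is $12$ if $g\equiv5 \pmod 6$, $15$ if $g\equiv4\pmod 6$, and $13$ otherwise. For $k\geq2$ it lies between $15$ and $18$.

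Ciliberto, Flamini, Galati and Knutsen obtained generic finiteness by degenerating to unions of rational scrolls, \cite{CFGK}. Their ranges are $p\geq15$ for $k=1$; $p\geq16$, $g\geq15$ for $2\leq k\leq4$; and $p\geq11$, $g\geq7$ for $k\geq5$. We do not recover the cases $11\leq p\leq13$ of this last range. The same authors gave another proof for $k=1$, $p\geq 15$ using limits of sheaves of differentials, \cite{CFGK2}.

\subsection{The method and its sources}
Our surfaces are intersections of three quadrics in $\PP^5$ which contain an elliptic sextic $E$ and a smooth rational curve $R$. If $H$ is a hyperplane section, then $H\cup E$ has genus eleven and determines the surface. We use the following classes, where $F$ is a second elliptic curve.
\begin{center}
\begin{tabular}{lllc}
range & $L$ & decomposition of $kL$ & genus\\ \hline
$k=1$, $g=6m+5$ & $H+mE$ & $H+mE$ & $11$\\
$k=1$, $g\geq13$ & $H+E+R$ & $H+E+R$ & $13$\\
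$k\geq2$, $g\geq8$ & $H+R=E+F$ & $H+(k-1)E+R+(k-1)F$ & $14$
\end{tabular}
\end{center}

The curve $H\cup E$, and the recovery of the surface from the quadrics through it, are due to Mori and Mukai, \cite{MM}. The overall plan is Kemeny's: start in genus eleven, attach rational curves at three points, deform the stable map, and reduce to the largest value of $n$. Covers of elliptic fibres occur as components of stable maps in the work of Bryan and Leung, \cite{BL}. The arguments of Section \ref{sec:maps} are versions of known ones, and are credited there.

Three things shorten the proof. First, a cover of $E$ may replace $E$ inside the curve of Mori and Mukai. Second, the relation $H+R=E+F$ treats all $k\geq2$ and all $g$ together. Third, the properties of the surfaces all follow from one identity, equation \eqref{proj} below. As a result we need neither the Clifford index computations on a rank ten lattice in \cite{thesis}, nor its analysis of singular fibres through Jacobian fibrations and Shimada's classification, nor its degeneration to a Kummer surface. Unlike \cite{CFGK,CFGK2}, we never leave the class of smooth surfaces. We assume no earlier case of generic finiteness, and no existence theorem for singular rational curves.

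\section{Unramified stable maps}\label{sec:maps}
In this section we describe the deformations of an unramified map and decide when it can be smoothed. Throughout, $B$ is a connected nodal curve of arithmetic genus $p$ and $f\colon B\to X$ is an unramified morphism to a projective K3 surface. Thus $f$ is an immersion on each branch, and the two branches at a node have transversal images. We assume $f_*B\in|kL|$, where $L$ is primitive and $(L)^2=2g-2>0$, and we set $n=p(g,k)-p$. We do not assume that $L$ is ample.

The universal deformation space $\Def(X)$ is smooth of dimension $20$. The locus $\Def(X,L)$ where $L$ remains of type $(1,1)$ is a smooth hypersurface, whose very general point has Picard group $\Z L$, \cite[Ch.\ 6]{Huy}. The kernel of $f^*\Omega_X\to\Omega_B$ is a line bundle. Its dual is the normal bundle $N_f$, and adjunction gives $N_f\simeq\omega_B$.

We take the following from the general deformation theory of holomorphic maps; see \cite{Fl}, \cite[Cor.\ 6.11, \S7.4]{BF}, and \cite[\S2.1]{GHS} for the role of $N_f$. The triple $(B,f,X)$ has a deformation $f_t\colon B_t\to X_t$, over a complex space germ $\Def(f)$, which is universal at each point of its base. If $\pi\colon\Def(f)\to\Def(X)$ is the forgetful map, then
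\begin{equation}\label{def}
T_0\,\pi^{-1}(0)=H^0(N_f),\qquad \dim\Def(f)\geq\dim\Def(X)+\chi(N_f).
\end{equation}
The use of non-algebraic deformations in the next lemma is standard; compare \cite{BL}, \cite{BHT}, \cite[\S2]{HK}.

\begin{lem}\label{smooth}
There is an isomorphism $\Def(f)_{\mathrm{red}}\simeq\Def(X,L)\times(\C^p,0)$ over $\Def(X)$, and $\pi^{-1}(0)$ is smooth of dimension $p$.
\end{lem}
\begin{proof}
We have $h^0(N_f)=p$ and $h^1(N_f)=1$. By \eqref{def}, $\Def(f)$ embeds into $\Def(X)\times(\C^p,0)$ over $\Def(X)$ and has dimension at least $19+p$. A topological line bundle on the family of surfaces pulls back to one of constant degree on the curves $B_t$. So $f_{t*}B_t$ has class $kL$ for all $t$, and $L$ remains of type $(1,1)$. Hence the support of $\Def(f)$ lies in the irreducible germ $\Def(X,L)\times(\C^p,0)$, and equals it by dimension. The fibre $\pi^{-1}(0)$ is then a subspace of $(\C^p,0)$ with full support, so it is all of $(\C^p,0)$.
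\end{proof}

From now on $\Def(f)$ and $\T^n_{g,k}$ carry their reduced structures. If $f$ belongs to $\T^n_{g,k}$, then $\Def(f)$ is a local chart for this stack, because $L$ extends over $\Def(f)$ and the remaining conditions are open. So each component of $\T^n_{g,k}$ has dimension $19+p$.

We now smooth the nodes by counting dimensions, as in \cite[\S2.3]{thesis} and \cite[\S2]{CG}.

\begin{prop}\label{smoothing}
Assume:
\begin{enumerate}
\item The cycle $f_*B$ has a component of multiplicity one.
\item If a node separates $B$ into $B'$ and $B''$, then $f_*B'$ is not a multiple of $L$.
\end{enumerate}
Then $f_t$ belongs to $\T^n_{g,k}$ for very general $t\in\Def(f)$.
\end{prop}
\begin{proof}
Each node of $B$ persists over a closed analytic subset of the irreducible germ $\Def(f)$. Suppose that some node persists everywhere, and normalise the family along it. If the node is separating, then $f_*B'$ remains algebraic on all of $\Def(X,L)$, contrary to the second assumption.

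If the node is not separating, we obtain a deformation of an unramified map $\tilde f$ from a connected curve of genus $p-1$. By Lemma \ref{smooth}, the target of $\Def(f)\to\Def(\tilde f)$ has smaller dimension than the source. So there is a non-constant arc through $0$ along which the deformation of $\tilde f$ is trivial. Along this arc the two points $a_t,b_t$ over the node satisfy $\tilde f(a_t)=\tilde f(b_t)$, and they cannot move, as the branches are transversal. Thus $f$ deforms trivially along the arc, contradicting universality.

It follows that $B_t$ is smooth for general $t$. The map $f_t$ is unramified. A small disc, transversal to the component of multiplicity one at a general point, has intersection number one with $f_*B$. Nearby discs in $X_t$ then have intersection number one with $f_{t*}B_t$, so $f_t$ has degree one onto its image. Finally, for very general $t$ we have $\Pic(X_t)=\Z L$ with $kL$ effective, so $L$ is ample on $X_t$.
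\end{proof}

The next lemma is due to Dedieu and Sernesi, \cite{DS}, following Arbarello--Cornalba and Harris. For unramified maps it has a quick proof.

\begin{lem}\label{nodal}
If a component $I\subseteq\T^n_{g,k}$ contains a map $f\colon C\to X$ with $C$ non-trigonal, then the general map in $I$ has nodal image.
\end{lem}
\begin{proof}
Consider the maps $f_t\colon C_t\to X$ over the smooth germ $\pi^{-1}(0)$, whose tangent space at $t$ is $H^0(N_{f_t})=H^0(\omega_{C_t})$. Since $C_t$ has no $g^1_3$, any three distinct points impose independent conditions on this space. Hence, for $r=2,3$ and distinct points $x_i\in C_t$, the map
$$(t,x_1,\ldots,x_r)\mapsto(f_t(x_1),\ldots,f_t(x_r))\in X^r$$
is a submersion. By Sard's theorem, for almost every fixed $t$ it is transversal to the small diagonal. For $r=2$ this says that any two branches of $f_t(C_t)$ meet transversally. For $r=3$ the small diagonal has codimension four, so it is not met at all, and there are no triple points. Thus $f_t(C_t)$ is nodal, which is a Zariski open condition on $I$.
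\end{proof}

\section{Elliptic K3 surfaces of degree eight}
In this section we construct the surfaces on which the proof takes place. We then show that they can be recovered from certain curves of genus eleven.

\subsection{The surfaces $Y_{d,e}$ via Torelli}
We use three standard facts.
\begin{itemize}
\item[(A)] Every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface, \cite[Cor.\ 2.9]{Mor}. The identification can be chosen so that a given class of positive square is nef, \cite[\S8.2]{Huy}.
\item[(B)] A primitive nef class of square zero defines a pencil whose general member is a smooth elliptic curve. The class of an integral curve of square zero is primitive. See \cite[Prop.\ 2.6]{SD}, \cite[Prop.\ 2.3.10]{Huy}.
\item[(C)] Let $H$ be primitive and ample with $(H)^2=8$. If no class $D$ has $(D)^2=0$ and $1\leq(H\cdot D)\leq3$, then $|H|$ embeds the surface in $\PP^5$ as a complete intersection of three quadrics, \cite[\S2.7, Thms.\ 5.2, 6.1, 7.2]{SD}.
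\end{itemize}

Let $d>e\geq1$ be integers, and let $\Lambda_{d,e}$ be the even lattice with ordered basis $\{H,E,R\}$ and intersection matrix
$$\begin{pmatrix}8&6&d\\6&0&e\\d&e&-2\end{pmatrix}.$$
The plane $V=\R H+\R E$ has signature $(1,1)$. Write $\bar D$ for the orthogonal projection of a class $D$ to $V$, and $z(D)$ for the coefficient of $R$ in $D$. Then
$$\bar R=\frac e6H+\frac{3d-4e}{18}E,\qquad c:=(\bar R)^2=\frac{e(3d-2e)}{9}>0.$$
Thus $(R-\bar R)^2=-(c+2)$, the lattice has signature $(1,2)$, and
\begin{equation}\label{proj}
(\bar D)^2=(D)^2+(c+2)\,z(D)^2\qquad\text{for all }D\in\Lambda_{d,e}.
\end{equation}
Note also that $(xH+yE)^2=4x(2x+3y)$. So a class with $z=0$ has square divisible by four, and has square zero only if it is a multiple of $E$ or of $3H-2E$.

By (A) we may choose a K3 surface $Y=Y_{d,e}$ with $\Pic(Y)=\Lambda_{d,e}$ and $H$ nef. Consider the convex cone
$$P=\{v\in V \;:\; (v)^2\geq0,\ (v\cdot H)>0\}.$$
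For $u,v\in P$ we have $(u\cdot v)\geq0$, with strict inequality if $(u)^2>0$. Therefore
\begin{equation}\label{cone}
(u+v)^2\geq(u)^2,\quad\text{with strict inequality if }(u)^2>0.
\end{equation}

\begin{lem}\label{eff}
If $D$ is a non-zero effective divisor on $Y$, then $\bar D\in P$. If moreover $z(D)\neq0$, then $(\bar D)^2\geq c$, and equality implies that $D$ is integral.
\end{lem}
\begin{proof}
First let $D$ be integral, so that $(D)^2\geq-2$. If $z(D)=0$, then $\bar D=D$ has square divisible by four, hence non-negative. If $z(D)\neq0$, then $(\bar D)^2\geq c>0$ by \eqref{proj}. In both cases $\bar D$ is a non-zero vector of non-negative square, so it is not orthogonal to $H$. As $H$ is nef, $\bar D\in P$. For arbitrary $D$, sum over the components and apply \eqref{cone}.
\end{proof}

\begin{lem}\label{surface}
The system $|H|$ embeds $Y$ in $\PP^5$ as a complete intersection of three quadrics. The class $E$ defines an elliptic pencil, $R$ is the class of a smooth rational curve, and $H-E$ is not effective.
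\end{lem}
\begin{proof}
By Lemma \ref{eff}, $H$ is ample and $E\in P$ is nef, so (B) applies to $E$. The class $H-E$ has square $-4$, so it is not in $P$ and is not effective. The class $R$ is effective by Riemann--Roch and has $(\bar R)^2=c$. It is therefore represented by an integral curve, which is smooth and rational since $(R)^2=-2$.

It remains to check the hypothesis of (C). Let $(D)^2=0$. If $z(D)=0$, then $D$ is a multiple of $E$ or $3H-2E$, so $(H\cdot D)$ is divisible by six. If $z(D)\neq0$, then the Hodge index theorem and \eqref{proj} give $(H\cdot D)^2\geq8(\bar D)^2\geq8(c+2)>9$.
\end{proof}

\begin{lem}\label{second}
If $d=e+3$, then $F:=H+R-E$ defines an elliptic pencil on $Y$.
\end{lem}
\begin{proof}
We compute
$$(F)^2=0,\qquad (F\cdot H)=e+5,\qquad (F\cdot E)=e+6,\qquad (F\cdot(3H-2E))=e+3.$$
By Riemann--Roch, $h^0(F)\geq2$. As $(-2)$-curves do not move, we can write $F\sim M+N$, with $M$ an integral curve, $(M)^2\geq0$, and $N$ effective or zero. By (B) it is enough to show $N=0$.

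Suppose $N\neq0$. If $z(M)\neq0$, then \eqref{proj} gives $(\bar M)^2\geq c+2=(\bar F)^2$, which contradicts \eqref{cone}. So $z(M)=0$ and $z(N)=1$. Lemma \ref{eff} and \eqref{proj} now give $(N)^2\geq-2$, and so $(M)^2+2(M\cdot N)\leq2$. Since $M$ is nef and four divides $(M)^2$, we get $(M)^2=0$ and $(M\cdot F)\leq1$. But then $M$ is a positive multiple of $E$ or $3H-2E$, so $(M\cdot F)\geq e+3$, a contradiction.
\end{proof}

From now on $R$ denotes the rational curve, and $E$ denotes a smooth member of its pencil, as does $F$ when $d=e+3$. We then let $H$ denote a general hyperplane section. It is a smooth curve of genus five, which meets the other curves transversally and avoids their mutual intersections.

\subsection{The argument of Mori and Mukai on $Y_{d,e}$}

\begin{mydef}
An unramified map $f\colon B\to X$ is \emph{rigid} if every deformation $f_t\colon B\to X_t$ over a disc $\Delta$, whose domain is the constant family $B\times\Delta$, is trivial near $t=0$. The surface is allowed to vary.
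\end{mydef}

We shrink $\Delta$ without comment. Let $Z=H\cap E$, a set of six points.

\begin{lem}[Mori--Mukai]\label{MM}
The inclusion of $H\cup E$ into $Y$ is rigid.
\end{lem}
\begin{proof}
Let $f_t\colon H\cup E\to Y_t$ be a deformation. Each $f_t$ is an embedding; call the images of the components $H_t$ and $E_t$. Since $\OO_Y(H)$ has no higher cohomology, the systems $|H_t|$ embed the family of surfaces into $\PP^5\times\Delta$. Each $Y_t$ is a complete intersection of three quadrics on which $H_t-E_t$ is not effective, as both conditions are open.

The line bundle $\OO(H_t)$ pulls back to $\OO_E(Z)$ on $E$. The restriction map
$$H^0(Y_t,\OO(H_t))\to H^0(E,\OO_E(Z))$$
is injective, because $H_t-E_t$ is not effective, and both spaces have dimension six. We use these isomorphisms to choose coordinates on $\PP^5$. Then $f_t|_E$ is the embedding given by $|Z|$, and does not depend on $t$. Any five points of an elliptic normal sextic are linearly independent. So the six points of $Z$ form a projective frame of a fixed hyperplane $\Pi$, and $H_t=Y_t\cap\Pi$.

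The map $f_t|_H\colon H\to\Pi$ is given by the complete canonical system. It therefore differs from $f_0|_H$ by a projectivity of $\Pi$. This projectivity fixes each point of the frame, so it is the identity. Thus $f_t\colon H\cup E\to\PP^5$ does not depend on $t$.

A quadric through $H\cup E$ must contain $Y_t$, since otherwise the residual intersection would lie in $|H_t-E_t|$. So $Y_t$ is the intersection of all quadrics through $H\cup E$, and does not depend on $t$ either.
\end{proof}

For $m\geq1$, choose a connected \'etale cover $E'\to E$ of degree $m$, and one point of $E'$ over each point of $Z$. Glue these six points to the corresponding points of $H$. The result is a stable curve $B_m=H\cup E'$ of genus $5+1+6-1=11$. It comes with an unramified map
$$j_m\colon B_m\to Y,\qquad (j_m)_*B_m=H+mE.$$

\begin{prop}\label{core}
The map $j_m$ is rigid for every $m\geq1$.
\end{prop}
\begin{proof}
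Let $f_t\colon B_m\to Y_t$ be a deformation. The integral curve $f_t(E')$ has class proportional to $E$. So it has arithmetic genus one, and by (B) its class equals $E$. Its normalisation has $E'$ as an \'etale cover, and so also has genus one. Hence $f_t(E')$ is smooth, and it is the quotient of $E'$ by a group of translations of order $m$.

There are finitely many such groups $G$, and for each of them the set of $t$ with $f_t|_{E'}$ invariant under $G$ is a closed analytic subset of $\Delta$. So one group works for all $t$. Setting $t=0$ shows that it is the group of the cover $E'\to E$. Thus $f_t$ factors through a deformation of $H\cup E\hookrightarrow Y$, which is trivial by Lemma \ref{MM}.
\end{proof}

\section{Generic finiteness of the moduli map}
In this section we prove Theorems \ref{prim} and \ref{nonprim}. We begin with a criterion for the existence of a good component, and use it to reduce to the smallest genus.

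\begin{prop}\label{criterion}
Let $f\colon B\to X$ satisfy the hypotheses of Proposition \ref{smoothing}, with $B$ stable and $f$ rigid. Assume either that $11\leq p\leq17$, or that $B$ is integral with non-trigonal normalisation. Then $\T^n_{g,k}$ has a good component.
\end{prop}
\begin{proof}
Let $\Def(B)$ be the universal deformation space of $B$. By rigidity, the fibre of $\Def(f)\to\Def(B)$ through $0$ contains no non-constant arc through $0$. So this fibre is zero-dimensional at $0$, and all nearby fibres are zero-dimensional by semicontinuity. By Proposition \ref{smoothing} we may choose $t$, arbitrarily close to $0$, with $f_t\in\T^n_{g,k}$. Then $f_t$ is isolated in its fibre under $\eta$. Hence $\eta$ is generically finite on the component $I$ through $f_t$.

Curves with a $g^1_3$ form a closed locus of dimension $2p+1$ in $\M_p$. If $p\leq17$, it cannot contain $\eta(I)$, which has dimension $19+p$. Now let $B$ be integral, and suppose that it is a limit of smooth curves with a $g^1_3$. The relative compactified Jacobian is proper, \cite{AK}, so $B$ carries a torsion-free sheaf of rank one and degree three with two independent sections. Their ratio is a non-constant function of degree at most three on the normalisation of $B$. So if the normalisation is non-trigonal, then so is $B_t$ for $t$ close to $0$.
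\end{proof}

\begin{lem}\label{reduce}
If $\T^n_{g,k}$ has a good component, then so does $\T^{n'}_{g,k}$ for all $0\leq n'\leq n$.
\end{lem}
\begin{proof}
Let $f\colon C\to X$ be a general point of a good component. It is isolated in its fibre under $\eta$, hence rigid. By Lemma \ref{nodal} the curve $f(C)$ is nodal, with $n$ nodes. Let $B$ be its normalisation at $n'$ of them. The map $B\to X$ is unramified, and it is rigid because its composition with $C\to B$ is. As $B$ is integral and maps birationally onto its image, Proposition \ref{criterion} applies.
\end{proof}

The last ingredient lets us enlarge a rigid map.

\begin{lem}\label{attach}
Let $f\colon B\cup\Gamma\to X$ be unramified, with $f|_B$ rigid. Assume that $\Gamma$ is a smooth rational curve meeting $B$ in three points, or a smooth elliptic curve meeting $B$ in one point. Then $f$ is rigid.
\end{lem}
\begin{proof}
In a deformation with constant domain we may assume $X_t=X$ and $f_t|_B=f|_B$. Then $f_t|_\Gamma$ is fixed on $S=B\cap\Gamma$. The space of maps $\Gamma\to X$ with these values on $S$ has tangent space $H^0(\Gamma,f^*T_X(-S))$ at $f|_\Gamma$. This vanishes, since both line bundles in the sequence
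$$0\to T_\Gamma(-S)\to f^*T_X|_\Gamma(-S)\to\omega_\Gamma(-S)\to0$$
have negative degree.
\end{proof}

We now write down the three maps. In each of them the domain is stable, the map is unramified, $L$ is primitive, and $H$ has multiplicity one in the image. We start with $k=1$.

\begin{proof}[Proof of Theorem \ref{prim}]
Let $g\geq13$. On $Y_{g-11,1}$ set $L=H+E+R$, so that
$$(L)^2=20-2+2(g-10)=2g-2.$$
The curve $R$ meets $H\cup E$ transversally in $g-10\geq3$ points. Glue $R$ to $H\cup E$ at three of them. This gives a map of class $L$ from a curve of genus $13$ without separating nodes. It is rigid by Lemmas \ref{MM} and \ref{attach}. Proposition \ref{criterion} gives a good component for $g-n=13$.

Now let $g=6m+5$ with $m\geq1$. On any of the surfaces $Y_{d,e}$ set $L=H+mE$, so that $(L)^2=8+12m=2g-2$. The map $j_m$ has class $L$ and is rigid by Proposition \ref{core}, and $B_m$ has no separating nodes. Proposition \ref{criterion} gives a good component for $g-n=11$.

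In both cases Lemma \ref{reduce} covers all larger values of $g-n$.
\end{proof}

For $k\geq2$ we use the second elliptic pencil.

\begin{proof}[Proof of Theorem \ref{nonprim}]
On $Y_{g-4,\,g-7}$ set $L=H+R$, so that $(L)^2=6+2(g-4)=2g-2$. By Lemma \ref{second} we also have $L=E+F$, with $F$ a smooth elliptic curve. Hence
$$kL=\big(H+(k-1)E\big)+R+(k-1)F.$$
Start with $j_{k-1}\colon B_{k-1}\to Y_{g-4,\,g-7}$. Glue $R$ to the component $H$ at three of the $g-4$ points of $H\cap R$. Take a connected \'etale cover $F'\to F$ of degree $k-1$, and glue $F'$ to $H$ at one point lying over a point of $H\cap F$.

This gives a map of class $kL$ from a curve of genus $11+2+1=14$. It is rigid by Proposition \ref{core} and two applications of Lemma \ref{attach}. The only separating node is the one on $F'$. The class $(k-1)F$ is non-zero of square zero, so it is not a multiple of $L$. Proposition \ref{criterion} gives a good component for $p(g,k)-n=14$, and Lemma \ref{reduce} completes the proof.
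\end{proof}

\begin{remark}
Theorem \ref{nonprim} also holds for $g=7$. Here $(d,e)=(3,0)$ and $c=0$. The inequality $c>0$ was used only twice. First, it gave $\bar D\neq0$ for an integral curve $D=xH+yE+zR$ with $z\neq0$. In the present case $\bar D=0$ would force $z=\pm1$ by \eqref{proj}, and then $(H\cdot D)=8x+6y+3z$ would be odd, a contradiction. Second, it gave the integrality of $R$, through the equality case of Lemma \ref{eff}. In the present case $E$ is nef and $(E\cdot R)=0$, so each component of $R$ has $x=0$ and degree divisible by three. Since $(H\cdot R)=3$, the curve $R$ is integral. The rest of the proof is unchanged.
\end{remark}

\end{document}
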